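\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}{}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\intr}{int}

\begin{document}
\title{Splittable Contractible $4$-Manifolds by Plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sparks proved that infinitely many compact contractible $4$-manifolds are
unions of two $4$-balls meeting in a $4$-ball, and that uncountably many
contractible open $4$-manifolds are unions of two copies of $\R^4$ meeting in
a copy of $\R^4$. We give a short proof of both results. Our examples are
obtained by plumbing two copies of $\R^4$ along a knotted plane, so they split
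by construction. Van Kampen's theorem tells them apart.
\end{abstract}
\maketitle

\section{Introduction}

Manifolds in this paper are topological, and $\approx$ denotes homeomorphism.
We use the terminology of Sparks \cite{Spa}.

\begin{defn}
An $n$-manifold is a \emph{closed splitter} if it is the union of two subsets
$A$ and $B$ such that $A$, $B$ and $A\cap B$ are closed $n$-balls. It is an
\emph{open splitter} if it is such a union with $A$, $B$ and $A\cap B$
homeomorphic to $\R^n$.
\end{defn}

Our purpose is to give a simpler proof of the two main theorems of \cite{Spa}.

\begin{thm}[Sparks]\label{closed}
There are infinitely many pairwise nonhomeomorphic compact contractible
$4$-manifolds that are closed splitters and whose interiors are pairwise
nonhomeomorphic contractible open splitters.
\end{thm}

\begin{thm}[Sparks]\label{open}
There are uncountably many pairwise nonhomeomorphic contractible open
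$4$-manifolds that are open splitters.
\end{thm}

The idea is to start from the splitting. A knotted plane in $\R^4$ has a
tubular neighborhood $\R^2\times\R^2$. Take two copies of $\R^4$ and
\emph{plumb} them: identify the two neighborhoods by the map that exchanges
the factors. The result is an open splitter. For the plane we use the product
of $\R$ with a line in $\R^3$ that carries a $(3,p)$ torus knot for each $p$
in a set $S$ of primes $p\geq7$. We show that $p\in S$ exactly when the
resulting manifold $M_S$ detects the $(2,3,p)$ triangle group at infinity.
This gives Theorem~\ref{open}, and the finite sets $S$ give
Theorem~\ref{closed}.

Besides basic algebraic topology, the proof needs only the presentation of a
torus knot group and two textbook facts about triangle groups.

\section{Background and History}

\subsection{Elementary Results}

Let $P$ be the set of primes $p\geq 7$.

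For $q\in P$, the group of the $(3,q)$ torus knot is
\[
G_q=\langle a,b\mid a^3=b^q\rangle .
\]
The fundamental group of the boundary torus of the knot exterior has a basis
consisting of $a^3$ and the meridian $m=a^ib^j$, where $qi+3j=1$
\cite[Chapter~3]{BZ}. The abelianization of $G_q$ is infinite cyclic,
generated by $m$, and in it $a^3=m^{3q}$. We call every element
$a^{\pm3}m^k$ a \emph{longitude}, so no framing or direction is preferred.

For $p\in P$ there is a hyperbolic triangle with angles $\pi/2$, $\pi/3$,
$\pi/p$. Label the reflections in its sides so that
\[
u=r_1r_2,\qquad v=r_2r_3,\qquad w=uv=r_1r_3
\]
have orders $3$, $p$ and $2$, respectively. The \emph{triangle group} is
$\Delta_p=\langle u,v\rangle\subset \mathrm{PSL}_2(\R)$. We need two standard
facts (see \cite[\S10.6]{Bea} and \cite[\S2.3]{Kat}).
\begin{enumerate}
\item[(T1)] A nontrivial element of finite order in $\Delta_p$ is conjugate to
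a power of $u$, $v$ or $w$, and so has order $3$, $p$ or $2$.
\item[(T2)] The centralizer of a nontrivial element of $\mathrm{PSL}_2(\R)$ is
abelian.
\end{enumerate}

\begin{lemma}\label{knot}
Let $p,q\in P$.
\begin{enumerate}
\item[(a)] If $q\neq p$, then a homomorphism $G_q\to\Delta_p$ is determined by
its value on $m$.
\item[(b)] Let $\varepsilon:G_p\to\{1,w\}$ be the homomorphism with
$\varepsilon(m)=w$. There is a homomorphism $\rho:G_p\to\Delta_p$ such that
$\rho(m)=w$ and $\rho(l)=w\,\varepsilon(l)$ for every longitude $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It is enough to show that every $f:G_q\to\Delta_p$ has abelian image. The
element $a^3=b^q$ is central. If $f$ does not kill it, the image is abelian by
(T2). If $f$ does kill it, then $f(b)=1$ by (T1), and the image is cyclic.

(b) Put $\rho(a)=u^p$ and $\rho(b)=v^3$. Both $a^3$ and $b^p$ go to $1$, so
$\rho$ is well defined, and
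\[
\rho(m)=u^{pi}v^{3j}=u^{1-3j}v^{1-pi}=uv=w.
\]
If $l=a^{\pm3}m^k$, then $\rho(l)=w^k$ and
$\varepsilon(l)=w^{k\pm3p}=w^{k+1}$.
\end{proof}

\subsection{History and Related Work}

Glaser \cite{Gla66} found a closed $4$-dimensional splitter other than the
ball. The subject was revived by Gabai's theorem that the Whitehead manifold
is an open splitter \cite{Gab}. Garity, Repov\v{s} and Wright \cite{GRW} then
found uncountably many contractible open $3$-manifolds that split, and
uncountably many that do not.

Sparks \cite{Spa} proves Theorem~\ref{closed} with his Jester's manifolds. He
splits them by decomposing a spine. He distinguishes them using Mazur's
calculation \cite{Maz}, the Loop Theorem and a theorem of Wright \cite{Wri}.
For Theorem~\ref{open} he forms infinite connected sums at infinity. These are
distinguished by applying the Kurosh Subgroup Theorem to inverse sequences of
free products, and they are split using specially chosen rays and Brown's
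theorem on increasing unions of open cells. Recently Calcut and Du \cite{CD}
distinguished the Jester's manifolds with ordinary $2$-handles by means of
hyperbolic Dehn filling and Mostow--Prasad rigidity. Together with Sparks's
splitting, this gives another route to Theorem~\ref{closed}. We use none of
these results.

Several of our ingredients are classical. Plumbing is a standard operation,
and the product of a knotted arc with an interval is the usual slice disc for
a knot $J\#{-J}$ (see \cite{FM}). The boundaries of our compact examples are
unions of two slice knot exteriors. Homology spheres of this kind, and
contractible $4$-manifolds built from slice discs, were studied by Gordon
\cite{Gor}, and we do not claim that the compact manifolds are new. Mapping a
boundary group to a triangle group is Mazur's device \cite{Maz}. Obtaining
uncountably many contractible manifolds from sequences of building blocks goes
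back to McMillan \cite{McM}, who also used primes to tell them apart, to
Curtis and Kwun \cite{CuKw}, and in dimension $4$ to Glaser \cite{Gla67}. What
we add is that a single plumbing displays the splitting and has room for all
the blocks at once.

\section{The Plumbed Manifolds}

\subsection{A Knotted Tube}

Let $\Rb=[-\infty,\infty]$. Then $D=\Rb^2$ is a closed disc with interior
$\R^2$, and $\Rb^4$ is a closed $4$-ball with interior $\R^4$.

Fix a subset $S\subset P$. Begin with the straight tube
$\R\times[-\frac12,\frac12]^2$ in $\R^3$, parametrized by $\R\times D$ via
\[
(s,y)\mapsto\bigl(s,\tfrac1\pi\arctan y_1,\tfrac1\pi\arctan y_2\bigr).
\]
For each $p\in S$, tie a $(3,p)$ torus knot in the part of the tube that lies
in the box
\[
Q_p=[p,p+1]\times[-1,1]^2 .
\]
That is, re-embed this part smoothly in $Q_p$ as a knotted tube that is
unchanged near its two ends and meets $\partial Q_p$ only in those ends. Any
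framing will do. The result is a closed embedding $\tau:\R\times D\to\R^3$.
Taking the product with $\R$ gives a closed embedding
\[
\varphi:\R^2\times D\to\R^4,\qquad
\varphi\bigl((s,t),y\bigr)=\bigl(\tau(s,y),t\bigr).
\]

\begin{defn}
Let $A$ and $B$ be two copies of $\R^4$. The space $M_S$ is obtained from
$A\sqcup B$ by identifying $\varphi(x,y)\in A$ with $\varphi(y,x)\in B$ for
all $x,y\in\R^2$.
\end{defn}

We write $(x,y)$ for this point of $M_S$, so that $A\cap B=\R^2\times\R^2$.
Exchanging the two copies of $\R^4$ defines an involution $\sigma$ of $M_S$,
and $\sigma(x,y)=(y,x)$.

\subsection{The Plumbed Manifolds Split}

\begin{prop}\label{split}
The space $M_S$ is a contractible open $4$-manifold and an open splitter. If
$S$ is finite, then $M_S$ is the interior of a compact contractible
$4$-manifold $W_S$ that is a closed splitter.
\end{prop}

\begin{proof}
We glued along open sets, so $A$ and $B$ are open in $M_S$, and $A$, $B$ and
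$A\cap B$ are copies of $\R^4$. The graph of the gluing map is closed in
$A\times B$, because it is the image under $\varphi\times\varphi$ of the
closed set
\[
\bigl\{\bigl((x,y),(x',y')\bigr)\in(\R^2\times D)^2 : x=y',\ y=x'\bigr\}.
\]
Hence $M_S$ is Hausdorff, and so it is a manifold and an open splitter. It is
simply connected by van Kampen's theorem and acyclic by Mayer--Vietoris, hence
contractible.

Suppose $S$ is finite. Then the tube is straight for large $|s|$, so $\varphi$
extends to an embedding $D\times D\to\Rb^4$. Form $W_S$ from two copies of
$\Rb^4$ by the same identification as before, now for all $x,y\in D$. This
compact Hausdorff space is the union of two closed $4$-balls meeting in the
$4$-ball $D\times D$.

Away from $D\times D$, it is clear that $W_S$ is a manifold whose interior
points are those of $A\cup B$. Let $D^+$ be $D$ with an open outer collar
attached. By fattening the tube slightly, we see that $D\times D$ has an open
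neighborhood in $W_S$ of the form
\[
(D\times D^+)\cup(D^+\times D)\subset D^+\times D^+ .
\]
Near the torus $\partial D\times\partial D$, this set is the product of the
torus with three quadrants of a plane, so the points of the torus are boundary
points of a manifold. The remaining points of $D\times D$ are interior points,
and they are exactly the ones in $A\cup B$. Thus $W_S$ is a manifold with
interior $M_S$. It is contractible because its interior is.
\end{proof}

\section{Distinguishing the Splitters}

It remains to recover $S$ from the topology of $M_S$. We use the following
homeomorphism invariant.

\begin{defn}
An open manifold $M$ \emph{detects} a group $F$ if there are a compact set
$K\subset M$ with connected complement and a homomorphism $h:\pi_1(M-K)\to F$
with this property: for every compact $L\supset K$, some loop in $M-L$ has
nontrivial image under $h$.
\end{defn}

Whether a loop has nontrivial image does not depend on how it is joined to the
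base point.

\subsection{The Complement of the Tube}

Fix an integer $n\geq2$ and put $r=n+1$. Let $D_n=[-n,n]^2\subset D$, and let
$\gamma$ be the loop that runs once counterclockwise around the boundary of
$[-r,r]^2$, starting at $z=(-r,0)$. Consider the connected open sets
\[
X=\R^3-\tau(\R\times D_n),\qquad Y=X-[-n,n]^3,
\]
with base point $\tau(-r,z)$. The loop $m=\tau(\{-r\}\times\gamma)$ is a
meridian of the tube and lies in $Y$. Choose a path $c$ in $Y$ from
$\tau(r,z)$ to $\tau(-r,z)$. Let $\ell$ be the loop in $X$ that follows the
arc $\tau([-r,r]\times\{z\})$ and returns along $c$.

\begin{lemma}\label{tube}
Let $p\in P$.
\begin{enumerate}
\item[(a)] If $p\notin S$, then a homomorphism $\pi_1(X)\to\Delta_p$ is
determined by its value on $m$.
\item[(b)] If $p\in S$ and $n>p$, then there are homomorphisms
$f_-,f_+:\pi_1(X)\to\Delta_p$ that agree on loops in $Y$ and satisfy
$f_\pm(m)=w=f_-(\ell)f_+(\ell)^{-1}$.
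\end{enumerate}
\end{lemma}

\begin{proof}
The planes $\{k\}\times\R^2$, $k\in\Z$, cut $X$ into slabs, and consecutive
slabs meet in an annulus whose core is a meridian. The slab over $[k,k+1]$ has
group $G_k$ if $k\in S$. Otherwise its group is infinite cyclic, generated by
the meridian. When base points are moved along the line $\tau(\R\times\{z\})$,
all these meridians become $m$. By van Kampen's theorem, $\pi_1(X)$ is the
free product of the slab groups amalgamated along $\langle m\rangle$. So (a)
follows from Lemma~\ref{knot}(a). We also see that $H_1(X)$ is infinite
cyclic, generated by $m$.

For (b), let $f_+:\pi_1(X)\to\{1,w\}$ be the homomorphism with $f_+(m)=w$.
Write $X$ as the union of $X'=X\cap Q_p$ and $X''=X-\intr Q_p$. These sets
meet in the annulus $X\cap\partial Q_p$, whose core is a meridian. Join the
base point to this annulus by a path in $X''$. On $\pi_1(X')=G_p$ the map
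$f_+$ is the homomorphism $\varepsilon$ of Lemma~\ref{knot}(b), which agrees
with $\rho$ on the meridian. So van Kampen's theorem gives a homomorphism
$f_-$ equal to $\rho$ on $\pi_1(X')$ and to $f_+$ on $\pi_1(X'')$. Since
$n>p$, we have $Y\subset X''$, so $f_-$ and $f_+$ agree on loops in $Y$.

The loop $\ell$ crosses $Q_p$ once, running along the tube. Closing up this
crossing in the annulus gives a longitude $l\in G_p$, and $\ell=\alpha l\beta$
for some loops $\alpha,\beta$ in $X''$. Therefore
\[
f_-(\ell)=f_+(\alpha)\,w\,\varepsilon(l)\,f_+(\beta)=w\,f_+(\ell).\qedhere
\]
\end{proof}

\subsection{Neighborhoods of Infinity}

Let $K_n\subset M_S$ be the union of the two copies of the cube $[-n,n]^4$,
one in $A$ and one in $B$. The interiors of the cubes cover $M_S$, so every
compact subset of $M_S$ lies in some $K_n$. Put $U=A-K_n$. Then
\[
M_S-K_n=U\cup\sigma U .
\]
The point $\varphi(x,y)$ lies in $[-n,n]^4$ exactly when $x\in D_n$. So the
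cube in $A$ meets $A\cap B$ in $D_n\times\R^2$, and the cube in $B$ meets it
in $\R^2\times D_n$. It follows that
\[
U=(X\times\R)-[-n,n]^4
\qquad\text{and}\qquad
U\cap\sigma U=(\R^2-D_n)\times(\R^2-D_n).
\]
We take $(z,z)$ as base point. The group $\pi_1(U\cap\sigma U)$ is generated
by the loops
\[
\mu=\{z\}\times\gamma\qquad\text{and}\qquad\lambda=\gamma\times\{z\},
\]
and $\sigma$ exchanges them.

\begin{lemma}\label{half}
The set $U$ is connected. For any group $F$, homomorphisms $f:\pi_1(U)\to F$
correspond bijectively to pairs of homomorphisms $f_-,f_+:\pi_1(X)\to F$ that
agree on loops in $Y$. Under this correspondence,
\[
f(\mu)=f_\pm(m)\qquad\text{and}\qquad f(\lambda)=f_-(\ell)f_+(\ell)^{-1}.
\]
\end{lemma}

\begin{proof}
The set $U$ is the union of the open sets
\[
U_-=(Y\times\R)\cup\bigl(X\times(-\infty,-n)\bigr),\qquad
U_+=(Y\times\R)\cup\bigl(X\times(n,\infty)\bigr),
\]
which meet in $Y\times\R$. Sliding the last coordinate deforms $U_\pm$ onto
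$X\times\{\pm r\}$, so the projections $U_\pm\to X$ are homotopy equivalences.
Hence $U$ is connected, and van Kampen's theorem gives the correspondence.

The loop $\mu$ is $m\times\{0\}$. The loop $\lambda$ is traced by
$(\tau(s,z),t)$ as $(s,t)$ runs around $\gamma$. Its lower half, followed by
$c\times\{0\}$, is a loop in $U_-$ that projects to $\ell$. The reverse of
$c\times\{0\}$, followed by its upper half, is a loop in $U_+$ that projects
to $\ell^{-1}$. The product of these two loops is homotopic to $\lambda$.
\end{proof}

\subsection{Uncountably Many Splitters}

\begin{prop}\label{detect}
For $p\in P$, the manifold $M_S$ detects $\Delta_p$ if and only if $p\in S$.
In particular, $M_S\approx M_T$ implies $S=T$.
\end{prop}

\begin{proof}
Suppose $p\in S$, and take $n=p+1$. Lemmas~\ref{tube}(b) and~\ref{half} give a
homomorphism $f:\pi_1(U)\to\Delta_p$ with $f(\mu)=f(\lambda)=w$. Since
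$\sigma$ exchanges $\mu$ and $\lambda$, the homomorphisms $f$ on $\pi_1(U)$
and $f\sigma_*$ on $\pi_1(\sigma U)$ agree on $\pi_1(U\cap\sigma U)$. By van
Kampen's theorem they define $h:\pi_1(M_S-K_n)\to\Delta_p$ with $h(\mu)=w$.
For $k\geq1$, the dilated loop $\{kz\}\times k\gamma$ is freely homotopic to
$\mu$ in $U\cap\sigma U$, and it misses $K_{kn}$. Since $w\neq1$, this shows
that $M_S$ detects $\Delta_p$.

Suppose $p\notin S$. Let $n\geq2$ be arbitrary, and let
$h:\pi_1(M_S-K_n)\to\Delta_p$ be any homomorphism. Its restriction to
$\pi_1(U)$ corresponds to a pair $f_-,f_+$ that agree on $m$. By
Lemma~\ref{tube}(a) we have $f_-=f_+$, so $h(\lambda)=1$. The same argument
applied to $h\sigma_*$ gives $h(\mu)=1$. Thus $f_\pm(m)=1$, and
Lemma~\ref{tube}(a) now shows that $f_-$ and $f_+$ are trivial. So $h$ is
trivial on $\pi_1(U)$, and by symmetry on $\pi_1(\sigma U)$. By van Kampen's
theorem, $h$ is trivial.

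Now any compact set $K$ with connected complement lies in some $K_n$, and by
what we have just shown, every homomorphism $\pi_1(M_S-K)\to\Delta_p$ kills
all loops in $M_S-K_n$. Hence $M_S$ does not detect $\Delta_p$.
\end{proof}

Both main theorems follow.

\begin{proof}[Proof of Theorem~\ref{closed}]
By Proposition~\ref{split}, the manifolds $W_{\{p\}}$, $p\in P$, are compact
contractible closed splitters, and their interiors $M_{\{p\}}$ are
contractible open splitters. By Proposition~\ref{detect} no two of the
interiors are homeomorphic, so no two of the $W_{\{p\}}$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{open}]
The set $P$ has uncountably many subsets $S$. The manifolds $M_S$ are
contractible open splitters by Proposition~\ref{split}, and they are pairwise
nonhomeomorphic by Proposition~\ref{detect}.
\end{proof}

\end{document}
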